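\documentclass[11pt,a4paper]{amsart}
\usepackage[left=1.2in,right=1.2in,bottom=1in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dS}{\,\mathrm{dS}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\VMO}{\mathrm{VMO}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[$\delta$-interactions on surfaces with VMO normal]{Dirac operators with delta interactions on surfaces with VMO normal: a short proof}
\author{Claude}
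\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\rr^3$ be a bounded Lipschitz domain with unit normal $N$. Benhellal showed that $N$ lies in VMO exactly when $\alpha\cdot N$ anticommutes with the Cauchy operator up to a compact error, and that the Dirac operator with a non-critical $\delta$-interaction on $\partial\Omega$ is then self-adjoint. His argument depends on the theory of singular integrals on Semmes--Kenig--Toro domains. We give a short direct proof of both results. One estimate of mean oscillation reduces the compactness to Calder\'on's theorem for graphs of small slope, and no good-$\lambda$ inequality, John--Nirenberg inequality or theorem on commutators with BMO functions is invoked. The proof of the compactness criterion works on every bounded uniformly rectifiable domain.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m>0$, and let $H=-i\alpha\cdot\nabla+m\beta$ be the free Dirac operator in $L^2(\rr^3)^4$, with domain $H^1(\rr^3)^4$. The $4\times4$ matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute pairwise, and have square $I_4$. Let $\Omega$ be a bounded domain with boundary $\Sigma$ and outward unit normal $N$. This paper concerns the operators
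\begin{align}\label{formal}
H_\kappa=H+A_\kappa\delta_\Sigma,\qquad A_\kappa=\epsilon I_4+\mu\beta+\eta(\alpha\cdot N),\qquad \kappa=(\epsilon,\mu,\eta)\in\rr^3,
\end{align}
which combine an electrostatic, a Lorentz scalar and a magnetic interaction on $\Sigma$. Arrizabalaga, Mas and Vega \cite{AMV1} found that the self-adjointness of such operators is governed by the anticommutator $\{\alpha\cdot N,C_\Sigma\}$, where $C_\Sigma$ is the Cauchy operator of $H$. On a $C^2$ surface its kernel is weakly singular, so it is compact. Benhellal \cite{B} went down to the following hypothesis:
\begin{itemize}
\item[(H1)] $\Omega$ is bounded and Lipschitz, and $N\in\VMO(\Sigma)^3$.
\end{itemize}
His main result has two parts. The first \cite[Theorem 4.1]{B} says that under (H1), and for $\epsilon^2-\mu^2-\eta^2\neq0,4$, the operator $H_\kappa$ is self-adjoint; it also gives the resolvent, the essential spectrum and an isospectral relation. The second \cite[Theorem 4.2]{B} says that, for bounded Lipschitz domains,
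\begin{align}\label{equiv}
N\in\VMO(\Sigma)^3\quad\Longleftrightarrow\quad\{\alpha\cdot N,C_\Sigma\}\text{ is compact in }L^2(\Sigma)^4.
\end{align}

Nearly all of the difficulty lies in \eqref{equiv}. In \cite{B} the direct implication is drawn from a theorem of Hofmann, Mitrea and Taylor \cite[Theorem 4.47]{HMT}: on a regular Semmes--Kenig--Toro (SKT) domain, the harmonic double layer $K$ and the commutators $[N_j,R_k]$ of the normal with the Riesz transforms are compact. For the converse, the reader is asked to adapt \cite[Theorem 4.46]{HMT}. The compactness of $K$ goes back to \cite{FJR} for $C^1$ domains. Hofmann \cite{Hof} proved it for graphs with gradient in VMO, by means of singular integrals with rough kernels. The proof in \cite{HMT} uses the Semmes decomposition of $\Sigma$ and a good-$\lambda$ inequality, and the commutators require a separate theorem. The Semmes decomposition also underlies the later treatments \cite{MMMMM,GM}. This leads to the question:
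\begin{itemize}
\item[(Q)] Can \eqref{equiv} be obtained quickly from singular integral estimates that make no reference to BMO or VMO?
\end{itemize}

We show that it can. Let $T$ be $K$ or $[N_j,R_k]$. If $N$ is replaced in $T$ by a constant unit vector $e$, what remains is a multiple of $e\cdot R$. The proof has three steps.
\begin{itemize}
\item If $N$ is close to $e$ in mean on a surface ball, then most of the ball lies on a graph of small slope, where $e\cdot R$ is small by Calder\'on's theorem.
\item We ask only that $e\cdot R$ be small on the ball \emph{from $L^{3/2}$ to $L^1$}. H\"older's inequality then disposes of the part of the ball that is off the graph. We need to know that this part has small measure, and nothing about its position.
\item Hence $Tf$ has small mean oscillation on small balls, and the Fefferman--Stein inequality recovers the lost integrability.
\end{itemize}
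The second step is where the work is saved. It makes the Semmes decomposition unnecessary beyond the choice of a good set, and it allows $K$ and the commutators to be treated together. The converse in \eqref{equiv} follows by applying the anticommutator to the indicator function of a ball. Our argument is qualitative: it does not give the bounds in terms of the BMO norm of $N$ that are found in \cite{Hof,MMMMM}, and these are not needed here.

The individual devices have a history. Lemma \ref{height} and the good set of Lemma \ref{local} come from De Giorgi's regularity theory \cite[Chapters 22--23]{Mag} and from Semmes \cite{Sem}; for Ahlfors regular boundaries, see \cite{BE,BEGTZ}. Estimating the sharp function of a commutator is an idea of Str\"omberg, recorded in \cite{Jan}. Sharp function estimates for Euclidean kernels containing a Taylor remainder, which are the flat models of $K$, appear in \cite{Coh,HY}. Testing on two separated balls is the usual way to bound commutators from below; compare \cite{Uch} and \cite[Section 4.6]{HMT}. The operator theory is also known: Proposition \ref{krein} is the standard Krein-type argument (cf.\ \cite{Pos}), the factorization in Corollary \ref{fred} is that of \cite{AMV1,B}, and the unitary equivalence is that of Mas \cite{Mas}. We include the proofs, so that no result of \cite{B} is used.

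\medskip
\textbf{Structure of the paper.} Section \ref{prelim} fixes the notation and states the classical results that we quote. Section \ref{tools} contains the compactness argument and a criterion for self-adjointness. The two theorems are stated and proved in Section \ref{main}, where we also correct a misprinted sign in \cite[Theorem 4.1(iii)]{B}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

We write $\mathrm{dS}$ for two-dimensional Hausdorff measure on $\Sigma$, and $|E|$ for the measure of $E\subset\Sigma$. A surface ball is a set $\Delta=\Delta(x,r)=\Sigma\cap B(x,r)$ with $x\in\Sigma$, and $L\Delta=\Delta(x,Lr)$. We put
\begin{align*}
f_\Delta=\frac1{|\Delta|}\int_\Delta f\dS,\qquad
\|f\|_{p,\Delta}=\Big(\frac1{|\Delta|}\int_\Delta|f|^p\dS\Big)^{1/p},\qquad
\osc(f,\Delta)=\|f-f_\Delta\|_{1,\Delta}.
\end{align*}
Note that $\osc(f,\Delta)\leqslant2\|f-c\|_{1,\Delta}$ for every constant $c$. The maximal and sharp functions are
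\begin{align*}
Mf(x)=\sup_{\Delta\ni x}\|f\|_{1,\Delta},\qquad M^\#f(x)=\sup_{\Delta\ni x}\osc(f,\Delta).
\end{align*}
Matrices carry the operator norm, and $\{A,B\}=AB+BA$. The Riesz transforms, their component along a unit vector $e$, and the double layer are
\begin{align*}
R_kf(x)=\lim_{\rho\searrow0}\int_{|x-y|>\rho}\frac{x_k-y_k}{4\pi|x-y|^3}f(y)\dS(y),\qquad
R_e=\sum_{k=1}^3e_kR_k,\qquad K=\sum_{k=1}^3R_kN_k.
\end{align*}

Throughout, $\Omega$ is a bounded uniformly rectifiable (UR) domain in the sense of \cite[Definition 3.7]{HMT}. Bounded Lipschitz domains are examples. Only the following three properties will be used.
\begin{itemize}
\item[(P1)] $C^{-1}r^2\leqslant|\Delta(x,r)|\leqslant Cr^2$ for $x\in\Sigma$ and $0<r\leqslant\mathrm{diam}(\Sigma)$. Consequently the upper bound holds for all $r$, and $|L\Delta|\leqslant CL^2|\Delta|$ for $L\geqslant1$.
\item[(P2)] $|N|=1$ a.e., and $\nabla\one_\Omega=-N\dS$ in the sense of distributions.
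\item[(P3)] For $1<p<\infty$ and $f\in L^p(\Sigma)$, the limit $R_kf$ exists a.e., and $\|R_kf\|_{L^p}\leqslant C_p\|f\|_{L^p}$.
\end{itemize}
Property (P3) is the Coifman--McIntosh--Meyer theorem \cite{CMM} in the Lipschitz case. For UR domains see \cite{Dav} and \cite[Section 3]{HMT}.

The space $\VMO(\Sigma)$ is the closure of the continuous functions in $\mathrm{BMO}(\Sigma)$. We use it through Sarason's description (see \cite[Section 2.4]{HMT}):
\begin{align*}
N\in\VMO(\Sigma)^3\quad\Longleftrightarrow\quad
\omega(r):=\sup_{x\in\Sigma,\ \rho\leqslant r}\osc(N,\Delta(x,\rho))\longrightarrow0\quad\text{as }r\to0.
\end{align*}

We quote two further classical results.
\begin{itemize}
\item[(T1)] \emph{The Hardy--Littlewood and Fefferman--Stein inequalities} (\cite{CW}, \cite[Theorems 2.2 and 2.3]{DK}). The operator $M$ is of weak type $(1,1)$ and is bounded in $L^p(\Sigma)$ for $p>1$. Moreover,
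\begin{align}\label{FS}
\|g\|_{L^2}\leqslant C\big(\|M^\#g\|_{L^2}+\|g\|_{L^1}\big),\qquad g\in L^2(\Sigma).
\end{align}
\item[(T2)] \emph{Calder\'on's theorem} (\cite{Cal}, carried over to $\rr^2$ by the method of rotations; see also \cite{CMM}). For $1<p<\infty$ there is $B_p\geqslant1$ with the following property. If $h:\rr^2\to\rr$ is Lipschitz, $l\geqslant1$ is odd and $\rho>0$, then the operator with kernel
\begin{align*}
\frac{(h(\xi)-h(\zeta))^l}{|\xi-\zeta|^{l+2}}\,\one_{\{|\xi-\zeta|>\rho\}}
\end{align*}
has norm at most $(B_p\|\nabla h\|_\infty)^l$ in $L^p(\rr^2)$.
\end{itemize}

\subsection{Integral operators associated to $H$}

From now on we write $n=\alpha\cdot N$, so that $n^2=I_4$ and $\{n,\beta\}=0$. The letter $z$ denotes a complex number outside $\Sp(H)=(-\infty,-m]\cup[m,\infty)$. With $\mathrm{Im}\sqrt{z^2-m^2}>0$, the convolution kernel of $(H-z)^{-1}$ is
\begin{align*}
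\phi^z(x)=\frac{e^{i\sqrt{z^2-m^2}|x|}}{4\pi|x|}\Big(z+m\beta+\big(1-i\sqrt{z^2-m^2}\,|x|\big)\frac{i\alpha\cdot x}{|x|^2}\Big).
\end{align*}
For $g\in L^2(\Sigma)^4$, let $\Phi^zg(x)=\int_\Sigma\phi^z(x-y)g(y)\dS(y)$ for $x\notin\Sigma$, and let $C^z_\Sigma g(x)$ be the principal value of the same integral for $x\in\Sigma$. The index $z$ is dropped when $z=0$. Since $\phi^z(x)^*=\phi^{\bar z}(-x)$, we have $(C_\Sigma^z)^*=C_\Sigma^{\bar z}$.

Let $W=i\sum_k\alpha_kR_k$, whose kernel is $w(x)=i\alpha\cdot x/(4\pi|x|^3)$. Then
\begin{align}\label{CW}
C^z_\Sigma-W\ \text{ is compact in }L^2(\Sigma)^4.
\end{align}
Indeed, $\phi^z(x)-w(x)=O(|x|^{-1})$. Hence the part of this operator coming from $|x-y|<\rho$ has norm $O(\rho)$, by (P1) and Schur's test, and the rest is Hilbert--Schmidt.

In the rest of this subsection $\Omega$ is Lipschitz, $\Omega_+=\Omega$ and $\Omega_-=\rr^3\setminus\overline\Omega$. The trace $t_\Sigma:H^1(\rr^3)^4\to L^2(\Sigma)^4$ is compact, and Fubini's theorem gives
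\begin{align}\label{Phi}
\Phi^z=\big(t_\Sigma(H-\bar z)^{-1}\big)^*,\qquad (H-z)\Phi^zg=g\delta_\Sigma.
\end{align}
In particular, a function $\varphi=u+\Phi^zg$ with $u\in H^1(\rr^3)^4$ and $g\in L^2(\Sigma)^4$ determines $u$ and $g$. Moreover,
\begin{align}\label{diff}
\Phi^z-\Phi=z(H-z)^{-1}\Phi,\qquad t_\Sigma(\Phi^z-\Phi)=C_\Sigma^z-C_\Sigma.
\end{align}
The first identity follows from \eqref{Phi}. The second holds for bounded $g$, since $\phi^z-\phi^0=O(|x|^{-1})$ makes $(\Phi^z-\Phi)g$ continuous across $\Sigma$, and it extends by density.

We also need the formulas of Plemelj and Green (see \cite[Lemma 3.3]{AMV1} and \cite[Sections 2.3 and 3]{HMT}). The function $\varphi=u+\Phi^zg$ has the boundary values $\varphi_\pm=t_\Sigma u+(C_\Sigma^z\mp\frac i2n)g$ from $\Omega_\pm$, and
\begin{align*}
(H-z)(\one_{\Omega_\pm}\varphi)=\one_{\Omega_\pm}(H-z)u\pm in\varphi_\pm\delta_\Sigma.
\end{align*}
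Subtract these two equalities and invert $H-z$ on tempered distributions. With $U=\one_{\Omega_+}-\one_{\Omega_-}$, this gives
\begin{align}\label{U}
U(u+\Phi^zg)=(H-z)^{-1}U(H-z)u+\Phi^z\big[2in(t_\Sigma u+C_\Sigma^zg)\big].
\end{align}
Taking $u=0$ and using $U^2=I$, we obtain the familiar identity
\begin{align}\label{square}
(2inC^z_\Sigma)^2=I.
\end{align}

\section{Main tools}\label{tools}

In the first two subsections $\Omega$ is a bounded UR domain. Constants $C$ never depend on the vector $e$, on the ball $\Delta$, or on the parameters $\theta$ and $L$.

\subsection{The Riesz transform in an almost normal direction}

We begin by showing that chords are almost orthogonal to $e$ wherever $N$ is close to $e$ in mean.

\begin{lemma}\label{height}
For every $\theta>0$ there is $\tau>0$ such that, for all unit vectors $e$ and all distinct $x,y\in\Sigma$,
\begin{align*}
\|N-e\|_{1,\Delta(x,2|x-y|)}\leqslant\tau\quad\Longrightarrow\quad|e\cdot(x-y)|\leqslant\theta|x-y|.
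\end{align*}
\end{lemma}
\textbf{Proof.} Suppose that this fails for $\tau=1/j$, $j=1,2,\dots$, and let $B=B(0,2)$. After translating, rotating and dilating, we may take $e=(0,0,1)$. We obtain copies $\Omega^j$ of $\Omega$, with normals $N^j$ and surface measures $S^j$, and points $y^j$ such that
\begin{align*}
0,y^j\in\partial\Omega^j,\qquad|y^j|=1,\qquad|e\cdot y^j|>\theta,\qquad\int_B|N^j-e|\,\mathrm{d}S^j\to0.
\end{align*}
All the $\Omega^j$ satisfy (P1), with the same constant, and (P2). Hence $S^j(B)\leqslant C$, and $\one_{\Omega^j}$ is bounded in $\mathrm{BV}(B)$. Along a subsequence, $y^j\to y$, the measures $S^j$ converge weakly in $B$ to a measure $\nu\geqslant0$, and $\one_{\Omega^j}$ converges in $L^1(B)$ to a function $\chi$ with values in $\{0,1\}$.

In the limit, (P2) becomes $\nabla\chi=-e\nu$. Thus $\chi$ is a nonincreasing function of the third coordinate alone. It takes at most two values, so $\nu$ is supported in one horizontal plane. By the lower bound in (P1), both $0$ and $y$ belong to the support of $\nu$. Therefore $e\cdot y=0$, which contradicts $|e\cdot y|\geqslant\theta$.\qed

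\medskip
The next lemma is (T2) written on $\Sigma$.

\begin{lemma}\label{flat}
There is $\theta_0\in(0,1/4]$ with the following property. If $0<\theta\leqslant\theta_0$, and $G\subset\Sigma$ is a Borel set such that $|e\cdot(x-y)|\leqslant\theta|x-y|$ for all $x,y\in G$, then
\begin{align*}
\|R_e(\one_Gf)\|_{L^{3/2}(G)}\leqslant C\theta\|f\|_{L^{3/2}(G)}.
\end{align*}
\end{lemma}
\textbf{Proof.} Let $\theta_0=1/(4B_{3/2})$, and assume that $e=(0,0,1)$. Then $G$ lies on the graph of a $2\theta$-Lipschitz function $h$, which we extend to $\rr^2$ with the same constant. On $G$ we have $\mathrm{dS}=J\,\mathrm{d}\xi$ with $1\leqslant J\leqslant2$. For $x=(\xi,h(\xi))$ and $y=(\zeta,h(\zeta))$,
\begin{align*}
\frac{e\cdot(x-y)}{|x-y|^3}=\sum_{l\geqslant0}\binom{-3/2}{l}\frac{(h(\xi)-h(\zeta))^{2l+1}}{|\xi-\zeta|^{2l+3}}.
\end{align*}
By (T2), this kernel truncated to $|\xi-\zeta|>\rho$ defines an operator of norm at most $C\theta$. Truncating to $|x-y|>\rho$ instead adds a kernel that is bounded by $C\theta\rho^{-2}$ and supported in $|\xi-\zeta|\leqslant\rho$, so it adds at most $C\theta$ to the norm. Now let $\rho\to0$ and use Fatou's lemma.\qed

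\medskip
Giving up some integrability allows us to pass from such a set $G$ to a whole ball.

\begin{lemma}\label{local}
For every $\theta\in(0,\theta_0]$ there is $\tau'>0$ such that, whenever $\|N-e\|_{1,5\Delta}\leqslant\tau'$,
\begin{align*}
\|R_e(\one_\Delta f)\|_{1,\Delta}\leqslant C\theta\|f\|_{3/2,\Delta}\quad\text{for all }f\in L^{3/2}(\Sigma).
\end{align*}
\end{lemma}
\textbf{Proof.} Let $\tau$ be given by Lemma \ref{height}, and set $\tau'=\theta^6\tau$ and
\begin{align*}
G=\{x\in\Delta:\ M(\one_{5\Delta}|N-e|)(x)\leqslant\tau\},\qquad E=\Delta\setminus G.
\end{align*}
The weak type $(1,1)$ bound gives $|E|\leqslant C\theta^6|\Delta|$. If $x,y\in G$, then $\Delta(x,2|x-y|)\subset5\Delta$, so Lemma \ref{height} shows that $G$ satisfies the hypothesis of Lemma \ref{flat}. On $\Delta$ we write
\begin{align*}
R_e(\one_\Delta f)=\one_GR_e(\one_Gf)+\one_ER_e(\one_Gf)+R_e(\one_Ef).
\end{align*}
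Lemma \ref{flat} takes care of the first term. For the other two, H\"older's inequality and (P3) give
\begin{align*}
\|\one_ER_e(\one_Gf)\|_{1,\Delta}&\leqslant\|\one_E\|_{3,\Delta}\|R_e(\one_Gf)\|_{3/2,\Delta}\leqslant C\theta^2\|f\|_{3/2,\Delta},\\
\|R_e(\one_Ef)\|_{6/5,\Delta}&\leqslant C\|\one_Ef\|_{6/5,\Delta}\leqslant C\|\one_E\|_{6,\Delta}\|f\|_{3/2,\Delta}\leqslant C\theta\|f\|_{3/2,\Delta}.
\end{align*}
Since $\|\cdot\|_{1,\Delta}\leqslant\|\cdot\|_{p,\Delta}$ for $p\geqslant1$, the lemma follows.\qed

\subsection{Compactness}

The double layer $K$ and the commutators $[N_j,R_k]$ all have the form
\begin{align}\label{T}
T=\sum_{j,k=1}^3\big(a_{jk}N_jR_k+b_{jk}R_kN_j\big),\qquad a_{jk}+b_{jk}=c\,\delta_{jk},
\end{align}
with real constants $a_{jk}$, $b_{jk}$ and $c$. For $K$ we have $c=1$, and for the commutators $c=0$.

\begin{proposition}\label{compact}
If $N\in\VMO(\Sigma)^3$, then every operator of the form \eqref{T} is compact in $L^2(\Sigma)$.
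\end{proposition}
\textbf{Proof.} To $f\in L^2(\Sigma)$ we associate the function
\begin{align*}
F=\Big(M\Big(|f|^{3/2}+\sum_k|R_kf|^{3/2}\Big)\Big)^{2/3}.
\end{align*}
Since $M$ is bounded in $L^{4/3}(\Sigma)$, we have $\|F\|_{L^2}\leqslant C\|f\|_{L^2}$.

\emph{Step 1.} Let $L\geqslant2$ be so large that $\theta:=L^{-3}\leqslant\theta_0$. We claim that there is $r_0\in(0,\mathrm{diam}(\Sigma))$, depending on $L$ but not on $f$, such that
\begin{align}\label{key}
\osc(Tf,\Delta)\leqslant\frac CL\,F(x)\qquad\text{whenever }x\in\Delta=\Delta(x_0,r)\text{ and }r\leqslant r_0.
\end{align}
Let $e$ be a unit vector nearest to the mean $N_{5L\Delta}$. As $|N|=1$, we have $\|N-e\|_{1,5L\Delta}\leqslant2\omega(5Lr)$. Since also $|N-e|\leqslant2$, we can choose $r_0$ so that $r\leqslant r_0$ implies
\begin{align*}
\|N-e\|_{3,\Delta}\leqslant\theta,\qquad\|N-e\|_{6,L\Delta}\leqslant\theta,\qquad\|N-e\|_{1,5L\Delta}\leqslant\tau',
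\end{align*}
with $\tau'$ as in Lemma \ref{local}. Put $f_0=\one_{L\Delta}f$ and $f_\infty=f-f_0$. The condition on the coefficients in \eqref{T} gives
\begin{align*}
Tf=\sum_{j,k}a_{jk}(N_j-e_j)R_kf+T_ef_0+T_ef_\infty,\qquad T_e:=\sum_{j,k}b_{jk}R_k(N_j-e_j)+cR_e.
\end{align*}
For the first sum, H\"older's inequality yields
\begin{align*}
\|(N_j-e_j)R_kf\|_{1,\Delta}\leqslant\|N-e\|_{3,\Delta}\|R_kf\|_{3/2,\Delta}\leqslant\theta F(x).
\end{align*}
For the second term we use (P3) with $p=6/5$, and Lemma \ref{local} on the ball $L\Delta$:
\begin{align*}
\|T_ef_0\|_{1,\Delta}\leqslant CL^2\|T_ef_0\|_{1,L\Delta}\leqslant CL^2\big(\|N-e\|_{6,L\Delta}+\theta\big)\|f\|_{3/2,L\Delta}\leqslant\frac CL\,F(x).
\end{align*}
For the third term, recall that the Riesz kernels have gradient $O(|x|^{-3})$ and that $N-e$ is bounded. Hence, for $x',x''\in\Delta$,
\begin{align*}
|T_ef_\infty(x')-T_ef_\infty(x'')|\leqslant C\int_{\Sigma\setminus L\Delta}\frac{r|f(y)|}{|y-x_0|^3}\dS(y)\leqslant C\sum_{l\geqslant1}\frac{\|f\|_{1,2^lL\Delta}}{2^lL}\leqslant\frac CL\,F(x).
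\end{align*}
These three estimates prove \eqref{key}.

\emph{Step 2.} Let $f_l\to0$ weakly in $L^2(\Sigma)$, with $\|f_l\|_{L^2}\leqslant1$. Let $F_l$ be the associated functions, and put $g_l=Tf_l$. We must show that $\|g_l\|_{L^2}\to0$. Cover $\Sigma$ by finitely many surface balls $\Delta$ of radius $r_0$, with overlap bounded by an absolute constant. The means $(g_l)_\Delta$ tend to $0$, because $g_l\to0$ weakly. So by \eqref{key},
\begin{align*}
\|g_l\|_{L^1}\leqslant\sum_\Delta|\Delta|\big(\osc(g_l,\Delta)+|(g_l)_\Delta|\big)\leqslant\frac CL\|F_l\|_{L^1}+o(1)\leqslant\frac CL+o(1).
\end{align*}
As $L$ is arbitrary, $\|g_l\|_{L^1}\to0$. Now use \eqref{key} on balls of radius at most $r_0$, and (P1) on larger balls, to get
\begin{align*}
M^\#g_l\leqslant\frac CL\,F_l+Cr_0^{-2}\|g_l\|_{L^1}.
\end{align*}
By \eqref{FS}, $\limsup_l\|g_l\|_{L^2}\leqslant C/L$. Letting $L\to\infty$ ends the proof.\qed

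\subsection{The operator $H_\kappa$ and its resolvent}

Let $\Omega$ be Lipschitz, and assume that
\begin{align*}
d=\mathrm{sgn}(\kappa):=\epsilon^2-\mu^2-\eta^2\neq0.
\end{align*}
Then $A_\kappa^{-1}=(\epsilon-\mu\beta-\eta n)/d$, and we set $\Lambda^z_\kappa=A_\kappa^{-1}+C_\Sigma^z$. As in \cite{AMV1,B}, the operator $H_\kappa$ is defined by
\begin{align}\label{dom}
\begin{split}
\dom(H_\kappa)&=\{u+\Phi g:\ u\in H^1(\rr^3)^4,\ g\in L^2(\Sigma)^4,\ t_\Sigma u=-\Lambda_\kappa g\},\\
H_\kappa(u+\Phi g)&=Hu.
\end{split}
\end{align}
The boundary condition says that $\frac12A_\kappa(\varphi_++\varphi_-)=-g$, so this is a realization of \eqref{formal}.

The base point $0$ can be replaced by any $z\notin\Sp(H)$. Indeed, given $\varphi=u+\Phi g$, put $v=u-(\Phi^z-\Phi)g$. By \eqref{diff} we have $v\in H^1(\rr^3)^4$, $(H-z)v=Hu-z\varphi$ and $t_\Sigma v+\Lambda_\kappa^zg=t_\Sigma u+\Lambda_\kappa g$. Hence
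\begin{align}\label{domz}
\begin{split}
\dom(H_\kappa)&=\{v+\Phi^zg:\ v\in H^1(\rr^3)^4,\ g\in L^2(\Sigma)^4,\ t_\Sigma v=-\Lambda^z_\kappa g\},\\
(H_\kappa-z)(v+\Phi^zg)&=(H-z)v.
\end{split}
\end{align}
In particular, $\Phi^z$ maps $\ker\Lambda_\kappa^z$ bijectively onto $\ker(H_\kappa-z)$.

\begin{proposition}\label{krein}
Suppose that $\Lambda^z_\kappa$ has closed range for all $z\in\cc\setminus\rr$. Then these operators are invertible, $H_\kappa$ is self-adjoint, $\Sp_{\mathrm{ess}}(H_\kappa)=\Sp(H)$, and
\begin{align}\label{res}
(H_\kappa-z)^{-1}=(H-z)^{-1}-\Phi^z(\Lambda_\kappa^z)^{-1}t_\Sigma(H-z)^{-1},\qquad z\in\cc\setminus\rr.
\end{align}
\end{proposition}
\textbf{Proof.} The domain of $H_\kappa$ contains $C_c^\infty(\rr^3\setminus\Sigma)^4$, so it is dense. For $\varphi=u+\Phi g$ in this domain, \eqref{Phi} gives
\begin{align*}
\langle H_\kappa\varphi,\varphi\rangle=\langle Hu,u\rangle+\langle t_\Sigma u,g\rangle=\langle Hu,u\rangle-\langle\Lambda_\kappa g,g\rangle\in\rr.
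\end{align*}
Thus $H_\kappa$ is symmetric, and has no non-real eigenvalue. For $z\notin\rr$, both $\Lambda_\kappa^z$ and its adjoint $\Lambda_\kappa^{\bar z}$ are therefore injective. Having closed range, $\Lambda_\kappa^z$ is invertible. Given $f\in L^2(\rr^3)^4$, take $v=(H-z)^{-1}f$ and $g=-(\Lambda_\kappa^z)^{-1}t_\Sigma v$ in \eqref{domz}. This shows that $H_\kappa-z$ is onto for every non-real $z$. Hence $H_\kappa$ is self-adjoint and \eqref{res} holds. The last term of \eqref{res} is compact because $t_\Sigma$ is, and Weyl's theorem gives the essential spectrum.\qed

\section{$\delta$-interactions on surfaces with normal in VMO}\label{main}

We now state the spectral theorem of \cite{B}.

\begin{theorem}\label{spectral}
Assume $(\mathrm{H1})$, and let $\kappa\in\rr^3$ satisfy $d=\mathrm{sgn}(\kappa)\neq0,4$. Then the operator $H_\kappa$ defined by \eqref{dom} is self-adjoint, and it has the following properties.
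\begin{itemize}
\item[(i)] The resolvent formula \eqref{res} holds for every $z\in\cc\setminus\rr$.
\item[(ii)] $\Sp_{\mathrm{ess}}(H_\kappa)=(-\infty,-m]\cup[m,\infty)$.
\item[(iii)] Let $\tilde\kappa=(-4\epsilon/d,-4\mu/d,4\eta/d)$. Then $H_{\tilde\kappa}=UH_\kappa U$. In particular, $a\in\Sp_{\mathrm p}(H_\kappa)$ if and only if $a\in\Sp_{\mathrm p}(H_{\tilde\kappa})$.
\end{itemize}
\end{theorem}

Its proof relies on the compactness criterion, which we treat first.

\begin{theorem}\label{criterion}
Let $\Omega$ be a bounded Lipschitz domain or, more generally, a bounded UR domain, and let $z\notin\Sp(H)$. The following are equivalent.
\begin{itemize}
\item[(i)] $N\in\VMO(\Sigma)^3$.
\item[(ii)] $K$ and $[N_j,R_k]$, $1\leqslant j,k\leqslant3$, are compact in $L^2(\Sigma)$.
\item[(iii)] $\{\alpha\cdot N,W\}$ is compact in $L^2(\Sigma)^4$.
\item[(iv)] $\{\alpha\cdot N,C_\Sigma^z\}$ is compact in $L^2(\Sigma)^4$.
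\end{itemize}
\end{theorem}
\textbf{Proof.} Proposition \ref{compact} gives (i)$\Rightarrow$(ii), and \eqref{CW} gives (iii)$\Leftrightarrow$(iv). The implication (ii)$\Rightarrow$(iii) follows from the identity
\begin{align*}
\{n,W\}=2iK+i\sum_{j,k}\alpha_j\alpha_k[N_j,R_k].
\end{align*}

It remains to prove (iii)$\Rightarrow$(i). Fix $L\geqslant4$, and let $\Delta=\Delta(x_0,r)$ with $Lr$ small. By (P1), there is $y_0\in\Sigma$ with $Lr\leqslant|x_0-y_0|\leqslant CLr$. Put $\Delta'=\Delta(y_0,r)$ and $w_0=w(x_0-y_0)$. The matrix $w_0$ is a multiple of a unitary matrix, and
\begin{align*}
|\Delta'||w_0|\geqslant\frac1{CL^2},\qquad|w(x-y)-w_0|\leqslant\frac CL|w_0|\quad\text{for }x\in\Delta,\ y\in\Delta'.
\end{align*}
Apply $\{n,W\}$ to the columns of $\one_{\Delta'}I_4$, and call the resulting matrix function $Y$. For $x\in\Delta$,
\begin{align*}
Y(x)&=\int_{\Delta'}\big(n(x)w(x-y)+w(x-y)n(y)\big)\dS(y)\\
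&=|\Delta'|\big(n(x)w_0+w_0n_{\Delta'}+O(|w_0|/L)\big).
\end{align*}
Multiplying on the right by $(|\Delta'|w_0)^{-1}$, we find
\begin{align*}
|n(x)+w_0n_{\Delta'}w_0^{-1}|\leqslant CL^2|Y(x)|+\frac CL.
\end{align*}
The matrix $w_0n_{\Delta'}w_0^{-1}$ does not depend on $x$, and $|\alpha\cdot\xi|=|\xi|$ for $\xi\in\rr^3$. Therefore
\begin{align*}
\osc(N,\Delta)=\osc(n,\Delta)\leqslant CL^2\|r^{-1}Y\|_{L^2}+\frac CL.
\end{align*}
As $r\to0$, the functions $r^{-1}\one_{\Delta'}$ tend weakly to $0$ in $L^2(\Sigma)$, however the centres are chosen. By compactness, $\|r^{-1}Y\|_{L^2}\to0$ uniformly in $x_0$. Hence $\lim_{r\to0}\omega(r)\leqslant C/L$ for every $L\geqslant4$, which is (i).\qed

\begin{remark}
A bounded two-sided NTA domain with Ahlfors regular boundary is a UR domain, and it is a regular SKT domain exactly when (i) holds \cite[Corollary 3.9 and Theorem 4.21]{HMT}. So Theorem \ref{criterion} also contains \cite[Proposition 4.2]{B}.
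\end{remark}

\begin{corollary}\label{fred}
Under the hypotheses of Theorem \ref{spectral}, $\Lambda_\kappa^z$ is Fredholm for every $z\notin\Sp(H)$.
\end{corollary}
\textbf{Proof.} Write $\equiv$ for equality modulo compact operators. We have $\{\beta,n\}=\{\beta,W\}=0$, and $\{n,W\}\equiv0$ by Theorem \ref{criterion}. Then \eqref{CW} and \eqref{square} give $W^2\equiv-(nW)^2\equiv1/4$. It follows that $X=W-(\mu\beta+\eta n)/d$ satisfies $X^2\equiv1/4+(\mu^2+\eta^2)/d^2$. Thus
\begin{align*}
\Big(\frac\epsilon d\pm X\Big)\Big(\frac\epsilon d\mp X\Big)\equiv\frac1d-\frac14\neq0.
\end{align*}
Since $\Lambda_\kappa^z\equiv\epsilon/d+X$, this operator is invertible modulo compact operators, that is, Fredholm.\qed

\medskip
\textbf{Proof of Theorem \ref{spectral}.} Corollary \ref{fred} and Proposition \ref{krein} give the self-adjointness, (i) and (ii). To prove (iii), note that $\mathrm{sgn}(\tilde\kappa)=16/d\neq0,4$ and that $A_{\tilde\kappa}=-4nA_\kappa^{-1}n$. Let $\varphi=u+\Phi g\in\dom(H_\kappa)$, so that $t_\Sigma u+C_\Sigma g=-A_\kappa^{-1}g$. By \eqref{U},
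\begin{align*}
U\varphi=\tilde u+\Phi\tilde g,\qquad\text{where }H\tilde u=UHu\text{ and }\tilde g=-2inA_\kappa^{-1}g.
\end{align*}
Applying \eqref{U} to $U\varphi$ gives $g=2in(t_\Sigma\tilde u+C_\Sigma\tilde g)$. Hence
\begin{align*}
t_\Sigma\tilde u+C_\Sigma\tilde g=\frac1{2i}\,ng=\frac14\,nA_\kappa n\tilde g=-A_{\tilde\kappa}^{-1}\tilde g.
\end{align*}
So $U\varphi\in\dom(H_{\tilde\kappa})$ and $H_{\tilde\kappa}U\varphi=H\tilde u=UH_\kappa\varphi$. This means that $UH_\kappa U\subset H_{\tilde\kappa}$. Both operators are self-adjoint, so they are equal.\qed

\begin{remark}
The statement of \cite[Theorem 4.1(iii)]{B} has $-a\in\Sp_{\mathrm p}(H_{\tilde\kappa})$, while the proof given there arrives at $a$, as we do. The minus sign is a misprint: with it, the assertion fails for every $\Omega$ satisfying (H1).

To see this, suppose that it held. By Theorem \ref{spectral}(iii), the point spectrum of $H_{(\epsilon,0,0)}$ would be symmetric about $0$ for all $\epsilon\neq0,\pm2$. Fix $a\in(0,m)$. By \eqref{domz}, $\pm a$ is an eigenvalue of $H_{(\epsilon,0,0)}$ exactly when $-1/\epsilon$ is an eigenvalue of $C_\Sigma^{\pm a}$. Since $(C_\Sigma^{\pm a})^2\equiv1/4$, the self-adjoint operators $C_\Sigma^{a}$ and $C_\Sigma^{-a}$ would have the same spectrum outside $[-\frac12,\frac12]$, and it would consist of eigenvalues.

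Now $D=C_\Sigma^a-C_\Sigma^{-a}$ has the kernel $2ae^{-\sqrt{m^2-a^2}|x|}/(4\pi|x|)$, whose Fourier transform is positive. So $\langle Dg,g\rangle>0$ for $g\neq0$. Testing on an eigenfunction for the largest eigenvalue of $C_\Sigma^{-a}$, or for the smallest of $C_\Sigma^a$, shows that there can be no spectrum outside $[-\frac12,\frac12]$. Then $2inC_\Sigma^{\pm a}$ are involutions of norm at most $1$, by \eqref{square}, and hence are self-adjoint. This says that $\{n,C_\Sigma^{\pm a}\}=0$, and so $\{n,D\}=0$. It follows that $N(x)=-N(y)$ for almost every pair $(x,y)$, which is impossible.
\end{remark}

\end{document}
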